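# Unstable logarithmic motives and the $K$-theory of singular schemes

Claude

*Autonomous unpublished manuscript*

**Abstract.** We show that $\mathbb Z\times\mathrm{Gr}$ represents algebraic $K$-theory over every quasi-compact and quasi-separated scheme, in the unstable category of $\square$-local dividing Nisnevich sheaves. No regularity is assumed, and the negative $K$-groups occur as bigraded homotopy groups. The main step is a comparison theorem: over a finite-dimensional noetherian base, a connected logarithmic motivic space with abelian fundamental sheaf is the localization of its restriction to smooth schemes. This is an unstable counterpart of recent theorems of Chen and Park on logarithmic spectra.

## 1. Introduction

Complex topological $K$-theory is classified by the infinite Grassmannian. Morel and Voevodsky proved the algebraic analogue: over a regular base, $\mathbb Z\times\mathrm{Gr}$ represents algebraic $K$-theory in the unstable $\mathbb A^1$-homotopy category, see [MV, §4, Theorem 3.13] and [ST]. This fails over general bases, because the $K$-theory of singular schemes is not $\mathbb A^1$-invariant.

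The aim of this paper is to prove such a theorem for all schemes. We work in the logarithmic homotopy theory of Binda, Park and Østvær [BPØ], where the interval is the log scheme $\square=(\mathbb P^1,\infty)$.

### 1.1. Which unstable category?

Two categories of spaces built from log smooth schemes appear in [BPØ]. The first is
$$\mathrm H_\square(S):=\mathrm{Shv}_{dNis}(\mathrm{lSm}/S)[\square^{-1}],$$
the category of $\square$-local dividing Nisnevich sheaves. The second, $\mathrm{log}\mathcal H(S)$, is the full subcategory of objects that also invert admissible blow-ups along smooth centers. Both have $\mathrm{log}\mathcal{SH}^{\mathrm{eff}}(S)$ as their $S^1$-stabilization. Whether they coincide is asked in [BPØ, Remark 2.5.12]. They do not (Example 4.3.4), and we mainly use the first.

### 1.2. Outline and summary of main results

Let $K$ denote the Bass–Thomason $K$-theory spectrum, and put $\mathbb G:=\mathbb G_m^{\log}=(\mathbb P^1,0+\infty)$.

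**Theorem 1.2.1** (Theorem 5.2.1). *Let $S$ be any quasi-compact and quasi-separated scheme, and let $X\in\mathrm{Sm}/S$. There is a natural equivalence*
$$\mathrm{Map}_{\mathrm H_\square(S)}(X,\mathbb Z\times\mathrm{Gr})\simeq\Omega^\infty K(X).$$
*For $p>q\ge0$, pointed homotopy classes in $\mathrm H_\square(S)$ satisfy*
$$[S^{p-q}\wedge\mathbb G^{\wedge q}\wedge X_+,\ \mathbb Z\times\mathrm{Gr}]\cong K_{p-2q}(X).$$

Taking $X=S$, every $K$-group of $S$, positive or negative, is an unstable homotopy group of the Grassmannian.

When $S$ is finite-dimensional noetherian and $S_{\mathrm{red}}$ is regular, for instance $S=\operatorname{Spec}\mathbb Z/p^n$, the theorem also holds in $\mathrm{log}\mathcal H(S)$ (Corollary 5.2.2). For regular $S$ this strengthens [BPØ, Theorem 6.4.4]. That result inverts all admissible blow-ups, and its passage to $\mathrm{log}\mathcal H$ requires resolution of singularities.

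Theorem 1.2.1 rests on a general result. Let $\lambda^*$ be restriction to smooth schemes with trivial log structure.

**Theorem 1.2.2** (Theorem 4.3.1). *Let $S$ be noetherian of finite dimension. Let $G\in\mathrm H_\square(S)$ be pointed and connected, with $\pi_1G$ abelian. For every $G'\in\mathrm H_\square(S)$, restriction is an equivalence*
$$\mathrm{Map}(G,G')\xrightarrow{\ \simeq\ }\mathrm{Map}_{\mathrm{Shv}_{Nis}(\mathrm{Sm}/S)}(\lambda^*G,\lambda^*G').$$

This applies to all simply connected spaces and all connected $H$-spaces, in either category. They therefore form a full subcategory of sheaves on ordinary smooth schemes, which addresses the problem raised in [BPØ, Remark 4.0.20]. Connectedness cannot be dropped (Example 4.3.3).

Section 2 contains formal properties of the localization and a connectivity bound. Section 3 computes the homotopy sheaves of a local space along a normal crossing boundary. Section 4 shows that their boundary part is contractible, by a homotopy that shrinks boundary divisors to zero. Section 5 treats $K$-theory.

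### 1.3. Discussion of earlier work

The $\mathbb P^1$-stable representability of $K$-theory over arbitrary schemes is due to Annala–Iwasa [AI], and in the logarithmic setting to Park [P1]. Chen [Ch] proved that $\lambda^*$ is fully faithful on $\mathrm{log}\mathcal{SH}^{\mathrm{eff}}(S)$. Park [P2] then identified $\mathrm{log}\mathcal{SH}(S)$ with the category of motivic spectra.

These results do not compute the unstable homotopy type of $\mathrm{Gr}$, since localization need not commute with $\Omega^\infty$. From them we use only the existence of a logarithmic spectrum extending $K$. Theorem 1.2.2 is proved independently, and it implies Chen's theorem over our bases (Corollary 4.3.2).

Several ideas come from elsewhere.

- Using the unipotence of scaling by squares of units is Chen's idea; see also [P2, §4]. We prove an unstable form from a Steinberg relation, whose stable versions are in [HK] and [Ho].
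- Residues and contractions follow Morel [Mo2], and the connectivity bound adapts [Mo1].
- The sheaf of boundary divisors is Olsson's stack $[\mathbb A^1/\mathbb G_m]$ [Ol].
- The homotopies in §5.1 are of the kind introduced by Annala–Hoyois–Iwasa [AHI, §5].

### 1.4. Outlook

Two cases remain open. For a general singular base, we prove only that $\Omega^\infty K(X)$ is a retract of the mapping space in $\mathrm{log}\mathcal H(S)$ (Remark 5.2.3). We also do not know whether Theorem 1.2.2 holds for arbitrary nonabelian $\pi_1$.

### 1.5. Notation

Objects of $\mathcal C:=\mathrm{SmlSm}/S$ are pairs $X=(\underline X,\partial X)$ of a smooth $S$-scheme and a relative strict normal crossing divisor. A morphism pulls back local equations of boundary branches to units times boundary monomials. We keep only pairs whose boundary is a sum of smooth divisors, which does not change the categories of sheaves. We write $(X,E)$ for $(\underline X,\partial X+E)$, and $\mathbb A_{\mathbb N}=(\mathbb A^1,0)$.

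Put $\mathcal X:=\mathrm{Shv}_{dNis}(\mathrm{lSm}/S)\simeq\mathrm{Shv}_{dNis}(\mathcal C)$ [BPØ, Lemma 3.4.1]. In $\mathcal X$, the object $\mathbb G$ is a group [BPØ, Example 5.2.7]. Objects of $\mathrm H_\square(S)\subset\mathcal X$ are called *local*. The localization functor on presheaves is $L$, and *motivic equivalence* and *contractible* refer to $L$. The left adjoint of $\lambda^*$ is given by $(\lambda_\sharp F)(X)=F(\underline X)$.

*Connected* means connected in $\mathcal X$ unless stated otherwise, while $\pi_nG$ always denotes the strict Nisnevich homotopy sheaf. A pointed space is $n$-connective if $\pi_i=0$ for $i<n$. Presheaves are extended to pro-objects by continuity.

**In Sections 2–4, $S$ is noetherian of finite dimension.**

## 2. Properties of $\square$-local spaces

This section collects the facts about $L$ that replace exactness in the unstable setting.

### 2.1. The localization functor

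**Lemma 2.1.1.**

1. *$L$ preserves finite products.*
2. *Every subobject in $\mathcal X$ of a local object is local.*
3. *Let $F\to E\to B$ be a fiber sequence of strict Nisnevich sheaves, with $B$ pointed and connected in that topology. If $F$ is contractible, then $E\to B$ is a motivic equivalence.*
4. *A locally trivial $\square$-bundle in $\mathcal X$ is a motivic equivalence.*

*Proof.* (1) Sheafification is left exact, and the maps $X\times\square\to X$ are stable under products with representables.

(2) A section over $X\times\square$ is the pullback of its restriction to $X\times0$, and this restriction lies in the subobject.

(3) The map is the realization of the projections $(\Omega B)^\bullet\times F\to(\Omega B)^\bullet$. Apply (1).

(4) Write the base as a colimit of objects over which the bundle is trivial, and use universality of colimits. ∎

Let $\mathcal E$ be the category of presheaves of connective spectra on $\mathcal C$ whose underlying presheaf of spaces is local. It is presentable and tensored over connective spectra. Connective spectra are grouplike $\mathbb E_\infty$-spaces. Hence, by (1), the localization onto $\mathcal E$ is computed by applying $L$ to underlying spaces, and we also denote it by $L$. In particular, a presheaf of abelian groups is contractible if and only if its image in $\mathcal E$ is zero.

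We write $M\colon\mathcal X\to\mathcal E$ for the left adjoint of the forgetful functor. It inverts motivic equivalences.

### 2.2. A connectivity bound

**Proposition 2.2.1.** *If $F\in\mathcal X$ is pointed and $n$-connective, then $(LF)(X)$ is $(n-\dim X)$-connective for all $X\in\mathrm{lSm}/S$.*

*Proof.* A *test scheme* is a nonempty noetherian cofiltered limit of objects of $\mathrm{lSm}/S$ along affine strict étale maps. Call a pointed presheaf on $\mathrm{lSm}/S$ *good* if its value on each test scheme $X$ is $(n-\dim X)$-connective. The sectionwise $n$-connective cover of $F$ is good and has sheafification $F$. We describe three motivic equivalences that preserve goodness.

*Strict Nisnevich sheafification.* We use the following fact [CM, §3]. Let $Y$ be noetherian of finite dimension and $m\ge0$. A Nisnevich sheaf on $Y$ whose stalks over each $y\in Y$ are $(m+\dim\overline{\{y\}})$-connective has $m$-connective global sections. This applies because $\dim\mathcal O_{Y,y}+\dim\overline{\{y\}}\le\dim Y$.

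*Dividing sheafification.* This replaces $F(X)$ by a filtered colimit of spaces $F(Y)$, with $Y\to X$ a dividing cover. Such a map is of finite type and is an isomorphism on the interiors, which are dense. Thus $\dim Y\le\dim X$.

*Attaching homotopies.* Put $F^\square(X)=F(X\times\square)$. Let $\Theta F$ be the pushout of evaluation and projection,
$$F\longleftarrow\square_+\wedge F^\square\longrightarrow F^\square.$$
Let $m=n-\dim X\ge1$. The space $F^\square(X)$ is $(m-1)$-connective, and on $X$ the right-hand map is a fold map. So $(\Theta F)(X)$ is obtained from $F(X)$ by attaching cells of dimension at least $m$.

Apply these three operations cyclically, and let $F_\infty$ be the colimit. It is good. It is a dividing Nisnevich sheaf, because that condition is preserved by filtered colimits.

The map $F^\square\to(\Theta F)^\square$ factors through the constant map $\Theta F\to(\Theta F)^\square$. Hence every map from a finite complex to $F_\infty(X\times\square)$ lifts to $F_\infty(X)$. Since $F_\infty(X)\to F_\infty(X\times\square)$ has a retraction, it is an equivalence. Thus $F_\infty\simeq LF$. ∎

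## 3. Homotopy sheaves along the boundary

Throughout this section, $G$ is a pointed local object and $H=\Omega G$. Our goal is to describe $\pi:=\pi_1G$ modulo its sections without logarithmic poles.

### 3.1. Residues

Let $V\in\mathcal C$, and let $E$ be a smooth divisor with $(V,E)\in\mathcal C$. Put $G_E(V)=\operatorname{fib}(G(V)\to G(V,E))$. There is a principal fibration
$$H(V)\to H(V,E)\xrightarrow{\partial}G_E(V).\tag{3.1}$$
If $V'\to V$ is strict étale and an isomorphism over $E$, then $G_E(V)\simeq G_E(V')$. To see this, apply the pasting law to the Nisnevich squares formed with $V-E$. We call this *excision*.

For a finite set $I$, put $H_{-I}=\underline{\mathrm{Hom}}_*(\mathbb G^{\wedge I},H)$, written $H_{-1}$ when $|I|=1$. This is again the loop space of a local object. The group $\pi_0H_{-I}(B)$ consists of the elements of $\pi_0H(B\times\mathbb G^I)$ that become trivial when any one coordinate is set to $1$. Given $a\in\pi_0H(B\times\mathbb G^I)$, a map $U\to B$ and $x\in\mathbb G^I(U)$, we write $a(x)\in\pi_0H(U)$ for the pullback.

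The composite $G(B\times\square)\to G(B\times\mathbb G)\to G(B\times1)$ is an equivalence. Therefore
$$\partial\colon H_{-1}(B)\xrightarrow{\simeq}G_{B\times0}(B\times\square).\tag{3.2}$$

**Definition 3.1.1.** A *chart* is a strict étale map $(\rho,x)\colon V\to B\times\mathbb A^1$ that is an isomorphism over $B\times0$. Put $E=\{x=0\}$. By excision and (3.2), the map $\partial$ becomes a *residue*
$$\operatorname{res}\colon\pi_0H(V,E)\to\pi_0H_{-1}(B).$$

**Lemma 3.1.2.** *For every chart the following hold.*

1. *The map $\pi_0H(V)\times\pi_0H_{-1}(B)\to\pi_0H(V,E)$, $(h,a)\mapsto h\cdot a(x)$, is bijective, and $\operatorname{res}$ is the second projection.*
2. *For $a\in\pi_0H_{-1}(V)$ we have $\operatorname{res}a(x)=a|_B$.*

*Proof.* By construction, $a\mapsto a(x)$ is a section of (3.1). This gives (1).

For (2), let $\mathcal L$ be the blow-up of the $(x,y)$-plane at the origin, with boundary the strict transform of $\{y=0\}$. Let $E'$ be the exceptional curve. The projection $s=x/y$ makes $\mathcal L$ a line bundle over $\square$. Its fibers over $0$ and $1$, parametrized by $y$, give maps $i_0,i_1\colon\mathbb A^1\to\mathcal L$.

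Form $W=V\times_{\mathbb A^1}\mathcal L$ using the coordinate $x$. Then $W\to B\times\mathcal L$ is strict étale and an isomorphism over $B\times E'$. By excision, $a(y)\in\pi_0H(W,B\times E')$ defines a class
$$c=\partial a(y)\in\pi_0G_{B\times E'}(B\times\mathcal L).$$
The pullback of $W$ along $i_1$ is $V$, with $y=x$. Its pullback along $i_0$ is $B\times\mathbb A^1$. Hence $i_1^*c=\operatorname{res}a(x)$ and $i_0^*c=a|_B$.

It remains to show $i_0^*=i_1^*$. By excision we may replace $\mathbb A^1$ by $\square$, and $\mathcal L$ by its fiberwise compactification $\overline{\mathcal L}$. The latter is a $\square$-bundle over $\square$, so both are contractible.

The map $(s,y)\colon(\overline{\mathcal L},E')\to\square\times\mathbb G$ is an isomorphism in $\mathcal X$. This is clear over $s\ne\infty$. Over $s\ne0$ the fiber coordinate is $x$, and $y=x/s$ is its translate by the section $1/s$ of the group $\mathbb G$. Under this isomorphism, $i_0$ and $i_1$ become the inclusions of $0\times\mathbb G$ and $1\times\mathbb G$, which are homotopic. ∎

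### 3.2. A Steinberg relation

**Lemma 3.2.1.** *Let $B\in\mathcal C$ and $g\in\pi_0H_{-\{1,2\}}(B)$. Then $g(u,-u)$ is trivial for every unit $u$ on $B$.*

*Proof.* Consider $c=g(t,1-t)\in\pi_0H(B\times(\mathbb P^1,0+1+\infty))$. By Lemma 3.1.2(2), its residues at $t=0$ and $t=1$ are $g(-,1)$ and $g(1,-)$, which are trivial. Applying (3.1) twice, we see that $c$ comes from $B\times\square$, and hence from $B$. So its residue at $\infty$ is trivial too.

In the coordinate $x=1/t$ we have $c=a(x)$, where $a(y)=g(y^{-1},-(1-x)y^{-1})$. Lemma 3.1.2(2) now shows that $g(y^{-1},-y^{-1})$ is trivial in $\pi_0H(B\times\mathbb G)$. Substitute $y=u^{-1}$. ∎

### 3.3. The filtration by strata

**Definition 3.3.1.** An *$r$-framed pair* is an object $X\in\mathcal C$ with a decomposition $\partial X=D_1+\dots+D_r$ into smooth divisors, possibly empty or disconnected. They form a category $\mathcal C_r$, whose morphisms pull back each $D_i$ to the corresponding divisor. For $I\subset\{1,\dots,r\}$ put
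$$X_I=\Big(\underline X,\sum_{i\in I}D_i\Big),\qquad D_I=\bigcap_{i\in I}D_i,$$
where $D_I$ has trivial log structure.

Let $\pi_{-I}$ be the Nisnevich sheaf on $\mathrm{Sm}/S$ associated with $\pi_0H_{-I}$.

Suppose that $X$ is the henselization of a framed pair at a point lying on all the $D_i$. Choose equations $x_i$ for the $D_i$, and complete them to étale coordinates. This identifies $\underline X$ with a henselization of $D_{\{1,\dots,r\}}\times\mathbb A^r$. The coordinate projections give retractions $\rho_I\colon\underline X\to D_I$. We write $x_I=(x_i)_{i\in I}$.

**Lemma 3.3.2.** *Assume that $\pi$ is abelian, and let $X$ be as above.*

1. *For every $J$ there is an isomorphism*
$$\bigoplus_{I\subset J}\pi_{-I}(D_I)\xrightarrow{\cong}\pi(X_J),\qquad(a_I)\mapsto\sum_I(\rho_I^*a_I)(x_I).$$
2. *For $a\in\pi_{-I}(\underline X)$, the class of $a(x_I)$ modulo $\sum_{i\in I}\pi(X_{I-i})$ depends only on $a|_{D_I}$.*

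*Proof.* For $j\in J$, let $B$ be $D_j$ with the log structure induced from $X_{J-j}$. The map $(\rho_j,x_j)\colon X_{J-j}\to B\times\mathbb A^1$ is a cofiltered limit of charts. Lemma 3.1.2(1) gives
$$\pi_0H(X_J)\cong\pi_0H(X_{J-j})\times\pi_0H_{-1}(B).$$
This uses no commutativity, so we may argue by induction on $|J|$ for all $H$ at once. The product of the symbols, taken in a suitable order, is then a bijection. This proves (1).

For (2), take $J=I$ and regard $a(x_{I-j},-)$ as an element of $\pi_0H_{-1}(X_{I-j})$. By Lemma 3.1.2, replacing $a$ by $\rho_j^*(a|_{D_j})$ changes $a(x_I)$ by an element of $\pi(X_{I-j})$. Do this for each $j\in I$. ∎

Let $P_I$ be the Nisnevich sheaf on $\mathrm{Sm}/S$ associated with $B\mapsto\pi_0H(B\times\mathbb G^I)$. Each of its sections is a product of sections of the $\pi_{-J}$ with $J\subset I$.

Suppose that $\pi$ is abelian and $B$ is henselian local. By Lemma 3.3.2(1), $P_I(B)$ injects into the stalk of $\pi$ at the origin of $B\times\mathbb A^I_{\mathbb N}$. So $P_I$ is abelian, and
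$$\pi_{-I}\cong P_I\Big/\sum_{i\in I}P_{I-i}.$$
Translation on $\mathbb G^I$ therefore defines an action $u\mapsto\langle u\rangle$ of $\mathbb G_m^I$ on $\pi_{-I}$.

**Lemma 3.3.3.** *If $\pi$ is abelian, then $\pi_{-I}$ has a finite $\mathbb G_m^I$-stable filtration on whose graded pieces all fourth powers act trivially.*

*Proof.* Consider the action of one factor $\mathbb G_m$ on $P_I$. For a local section $f$, put
$$g(y,z)=f(yz\,\cdot)-f(y\,\cdot)-f(z\,\cdot)+f(\cdot).$$
This section of $P_{I\sqcup\{1,2\}}$ vanishes for $y=1$ and for $z=1$. Lemma 3.2.1, with base $B\times\mathbb G^I$, gives
$$(\langle u\rangle-1)(\langle-u\rangle-1)=0.$$
Both factors divide $\langle u^2\rangle-1$, so $(\langle u^2\rangle-1)^2=0$ for every unit $u$.

Put $\alpha=\langle u^2\rangle-1$ and $\beta=\langle v^2\rangle-1$. The relation for $uv$ reads $0=(\alpha+\beta+\alpha\beta)^2=2\alpha\beta$. Hence
$$(\langle u^4\rangle-1)(\langle v^4\rangle-1)=(2\alpha)(2\beta)=0.$$
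It follows that the ideal generated by all $\langle u^4\rangle-1$ with $u\in\mathbb G_m^I$ acts nilpotently. Filter by its powers. ∎

**Construction 3.3.4.** Let $A$ be a Nisnevich sheaf of abelian groups on $\mathrm{Sm}/S$ with a $\mathbb G_m^I$-action. For $X\in\mathcal C_r$, twist $A|_{D_I}$ by the torsor of trivializations of the line bundles $\mathcal O(-D_i)|_{D_I}$, $i\in I$. Let $A\langle I\rangle(X)$ be its group of sections.

Then $A\langle I\rangle$ is a sheaf on $\mathcal C_r$. Its local sections are symbols $a[x_I]$, where $a\in A(D_I)$ and the $x_i$ are equations of the $D_i$, subject to
$$a[ux_I]=(\langle u\rangle a)[x_I].$$
The functor $A\mapsto A\langle I\rangle$ is exact.

**Proposition 3.3.5.** *Assume that $\pi$ is abelian. Then $\lambda_\sharp\lambda^*\pi\to\pi$ is injective. Let $Q$ be its cokernel. The restriction $Q|_{\mathcal C_r}$ has a finite filtration with graded pieces of the form $A\langle I\rangle$, where $I\ne\emptyset$ and fourth powers act trivially on $A$.*

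*Proof.* We check everything on henselizations, ignoring the $D_i$ that miss the closed point. Injectivity follows from Lemma 3.3.2(1).

Choose a total order on the subsets of $\{1,\dots,r\}$ that refines inclusion. Filter $\pi|_{\mathcal C_r}$ by the partial sums of the subsheaves $X\mapsto\pi(X_I)$. By Lemma 3.3.2(1), the graded pieces have stalks
$$\pi(X_I)\Big/\sum_{i\in I}\pi(X_{I-i}).$$

Map $\pi_{-I}\langle I\rangle$ to this piece by $a[x_I]\mapsto\tilde a(x_I)$, where $\tilde a\in\pi_{-I}(\underline X)$ is a local lift of $a$. This is independent of the lift by Lemma 3.3.2(2). It is compatible with changes of equations by the definition of the action. It is natural on $\mathcal C_r$, and it is an isomorphism by Lemma 3.3.2(1).

The piece for $I=\emptyset$ is $\lambda_\sharp\lambda^*\pi$. Refine the other pieces using Lemma 3.3.3. ∎

## 4. Contracting the boundary

We now prove that $Q$ is contractible and deduce Theorem 1.2.2. The filtration of Proposition 3.3.5 is natural only on $\mathcal C_r$. So we first express $LQ$ in terms of the restrictions $Q|_{\mathcal C_r}$.

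### 4.1. Resolution by framed pairs

Let $\mathcal D\in\mathcal X$ be the sheaf associated with $X\mapsto\Gamma(X,\overline{\mathcal M}_X)$, the monoid of effective boundary divisors. An $r$-framed pair has a tautological map to $\mathcal D^r$. An $r\times s$ matrix $\phi$ over $\mathbb N$ defines a map $\phi\colon\mathcal D^s\to\mathcal D^r$.

**Definition 4.1.1.** Let $F$ be a presheaf of connective spectra on $\mathcal C_r$, and let $z\colon Z\to\mathcal D^r$ be a map in $\mathcal X$. Put
$$\langle F,z\rangle:=\int^{X\in\mathcal C_r}F(X)\otimes M(X\times_{\mathcal D^r}Z)\ \in\mathcal E.$$

This construction preserves colimits in $F$ and in $Z$. It inverts Nisnevich-local equivalences in $F$. By Lemma 2.1.1(4), it inverts $\square$-bundles in $Z$.

Let $\phi^*$ be the colimit-preserving functor from presheaves on $\mathcal C_r$ to presheaves on $\mathcal C_s$ that sends $X$ to
$$h_X^\phi\colon U\mapsto\mathrm{Hom}_{\mathcal D^r}(U,X).$$
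Here $U$ lies over $\mathcal D^r$ through $\phi$. We use the same notation for connective spectra.

**Lemma 4.1.2.** *For $z\colon Z\to\mathcal D^s$ there is a natural equivalence $\langle\phi^*F,z\rangle\simeq\langle F,\phi z\rangle$.*

*Proof.* Let $e$ be the colimit-preserving extension of $\mathcal C_s\to\mathcal X_{/\mathcal D^s}$ to presheaves. It suffices to show that $e(h^\phi_X)\to X\times_{\mathcal D^r}\mathcal D^s$ is an equivalence for $X\in\mathcal C_r$.

Let $\widetilde X\to\underline X$ be the $\mathbb G_m^r$-torsor of equations of the $D_i$. The resulting map $\widetilde X\to\mathbb A^r$ is smooth, because the boundary has normal crossings. Pull it back along the monomial map $\mathbb A^s\to\mathbb A^r$ given by $\phi$, and equip the result with the coordinate divisors of $\mathbb A^s$. We obtain an object $W\in\mathcal C_s$ that represents $X\times_{\mathcal D^r}\mathbb A^s_{\mathbb N}$.

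The map $\mathbb A_{\mathbb N}^s\to\mathcal D^s$ is a $\mathbb G_m^s$-torsor, since divisors have equations Zariski-locally. Hence $X\times_{\mathcal D^r}\mathcal D^s$ is the realization of $W\times(\mathbb G_m^s)^\bullet$. The same is true of $h_X^\phi$ as a Zariski sheaf on $\mathcal C_s$. Since $e$ inverts Zariski-local equivalences, the claim follows. ∎

**Proposition 4.1.3.** *For any presheaf $F$ of connective spectra on $\mathcal C$, the object $LF\in\mathcal E$ is a geometric realization of direct sums of objects $\langle F|_{\mathcal C_r},\phi\rangle$, with $\phi\colon\mathcal D^s\to\mathcal D^r$ given by a matrix.*

*Proof.* Let $\mathcal C^{\mathrm{fr}}$ be the category of all framed pairs. A morphism is a map in $\mathcal C$ together with a matrix describing the pullbacks of the framing divisors. Let $q\colon\mathcal C^{\mathrm{fr}}\to\mathcal C$ be the forgetful functor.

Frame each $U\in\mathcal C$ by connected nonempty divisors. Then every map from $U$ to a framed pair has a unique matrix. This defines a left adjoint $c$ of $q$ with $qc=\mathrm{id}$. On presheaves we get $q_!\simeq c^*$, and so $q_!q^*F\simeq F$.

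The inclusion $j\colon\coprod_r\mathcal C_r\to\mathcal C^{\mathrm{fr}}$ is bijective on objects. Thus $j^*$ is conservative and preserves colimits, and the bar resolution gives
$$F\simeq\big|q_!(j_!j^*)^{\bullet+1}q^*F\big|.$$

On representables one checks that $j_s^*j_{r!}\simeq\bigoplus_\phi\phi^*$, and that $Lq_!j_{s!}\simeq\langle-,\mathrm{id}_{\mathcal D^s}\rangle$. After applying $L$, the $n$th term of the resolution is therefore a direct sum of objects
$$\langle\phi_1^*\cdots\phi_n^*(F|_{\mathcal C_r}),\mathrm{id}\rangle\simeq\langle F|_{\mathcal C_r},\phi_n\cdots\phi_1\rangle,$$
where the equivalence is Lemma 4.1.2. ∎

### 4.2. The shrinking homotopy

We write objects of $\mathcal C_{2r}$ as $U=(\underline U,D',D'')$, with two $r$-tuples of divisors.

**Definition 4.2.1.** Let $F$ be a presheaf of abelian groups on $\mathcal C_r$. A *shrinking* of $F$ assigns a homomorphism
$$f^\flat\colon F(X)\to F(\underline U,D')$$
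to each $U\in\mathcal C_{2r}$, $X\in\mathcal C_r$ and $f\colon U\to X$ with $f^*D_i=D_i'+4D_i''$ for all $i$. We require naturality in $U$ and $X$, and $f^\flat=f^*$ when $D''=0$.

**Example 4.2.2.** If fourth powers act trivially on $A$, then $A\langle I\rangle$ has a shrinking. Indeed, $f$ maps $D'_I$ to $D_I$. Locally write $f^*x_i=x_i'y_i^4$, where $y_i$ is an equation of $D_i''$, and put
$$f^\flat(a[x_I])=(f^*a)[x'_I].$$
Another choice of $y_i$ changes $x_i'$ by the fourth power of a unit, so $f^\flat$ is well defined and natural.

**Proposition 4.2.3.** *Suppose that $F$ has a shrinking and vanishes on pairs with empty boundary. Then $\langle F,\phi\rangle=0$ for every matrix $\phi\colon\mathcal D^s\to\mathcal D^r$.*

*Proof.* **Step 1: shrinking over an arbitrary base.** Let $\sigma,\mathrm{pr}\colon\mathcal D^{2r}\to\mathcal D^r$ send $(\delta',\delta'')$ to $\delta'+4\delta''$ and $\delta'$, respectively. Let $\iota(\delta)=(\delta,0)$. On representables one checks that
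$$(\mathrm{pr}^*F)(\underline U,D',D'')=F(\underline U,D'),\qquad(\iota^*F')(\underline U,D)=F'(\underline U,D,0).$$
Since $\mathrm{pr}^*F$ is discrete, a shrinking amounts to a map $\sigma^*F\to\mathrm{pr}^*F$ that becomes the identity after applying $\iota^*$. By Lemma 4.1.2, we obtain maps
$$\theta\colon\langle F,\delta'+4\delta''\rangle\to\langle F,\delta'\rangle,\tag{4.1}$$
natural in $(\delta',\delta'')\colon Y\to\mathcal D^{2r}$. They are equivalences when $\delta''=0$.

**Step 2: induction on $s$.** If $s=0$, then $\phi^*F$ is the restriction of $F$ to pairs with empty boundary, which is zero.

Let $s>0$. Put $Z=\mathcal D^s$, with coordinates $(\epsilon,\epsilon_2,\dots,\epsilon_s)$, and $Z_0=\{\epsilon=0\}$. For $y\colon Y\to Z$ and a subobject $Y'\subset Y$, define
$$\Phi_y(Y,Y')=\operatorname{cofib}\big(\langle F,\phi y|_{Y'}\rangle\to\langle F,\phi y\rangle\big).$$
By induction, $\langle F,\phi\rangle\simeq\Phi_{\mathrm{id}}(Z,Z_0)$. We show that this cofiber vanishes.

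**Step 3: the interval.** Let $p\colon P\to Z$ be the $\square$-bundle that compactifies the line bundle $\mathcal O(-\epsilon)$. Let $\nu\in\mathcal D(P)$ be its divisor at infinity.

The zero section $s_0$ satisfies $s_0^*\nu=0$. The rational section $1$ of $\mathcal O(-\epsilon)$ has polar divisor $\epsilon$, which lies in the boundary. It therefore defines a second section $s_1$ of $p$, with $s_1^*\nu=\epsilon$.

Any two sections of $\mathcal D$ are locally comparable in $\mathcal X$, because the log blow-up of the ideal they generate is a dividing cover. So we may define
$$\tau=\max(\epsilon-\nu,0),\qquad P_+=\{\epsilon\ge4\tau\},\qquad P_-=\{\epsilon\le4\tau\},$$
and $P$ is the pushout of $P_+$ and $P_-$ along $P_+\cap P_-$. Note that $P_0:=p^{-1}(Z_0)$ lies in $P_-$. Define
$$g=(\epsilon-4\tau,\epsilon_2,\dots,\epsilon_s)\colon P_+\to Z.$$
Then $g$ maps $P_+\cap P_-$ into $Z_0$. On $P_+$ we have $\phi p=\phi g+4\phi(\tau,0,\dots,0)$.

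**Step 4: the homotopy.** Using (4.1), form the composite
$$h\colon\Phi_p(P,P_0)\to\Phi_p(P,P_-)\simeq\Phi_p(P_+,P_+\cap P_-)\xrightarrow{\theta}\Phi_g(P_+,P_+\cap P_-)\xrightarrow{g}\Phi_{\mathrm{id}}(Z,Z_0).$$
The two maps $s_0,s_1\colon\Phi_{\mathrm{id}}(Z,Z_0)\to\Phi_p(P,P_0)$ are homotopic, since both are inverse to the equivalence induced by $p$.

Along $s_0$ we have $\tau=\epsilon$. So $s_0$ factors through $P_-$, and $hs_0=0$.

Along $s_1$ we have $\tau=0$. So $s_1$ factors through $P_+$ with $gs_1=\mathrm{id}$, and $\theta$ is an equivalence there. Thus $hs_1$ is an equivalence.

It follows that $\Phi_{\mathrm{id}}(Z,Z_0)=0$. ∎

**Corollary 4.2.4.** *Let $G$ be pointed and local, let $n\ge1$, and assume that $\pi_nG$ is abelian. Put $Q_n=\pi_nG/\lambda_\sharp\lambda^*\pi_nG$. Then the Eilenberg–MacLane sheaf $K(Q_n,j)$ is contractible for every $j\ge0$.*

*Proof.* Apply Proposition 3.3.5 to $\Omega^{n-1}G$. By Example 4.2.2 and Proposition 4.2.3, each functor $\langle-,\phi\rangle$ kills the graded pieces of $Q_n|_{\mathcal C_r}$. It takes short exact sequences of sheaves to cofiber sequences, so it kills $Q_n|_{\mathcal C_r}$. Proposition 4.1.3 gives $LQ_n=0$ in $\mathcal E$. The suspensions then vanish as well. ∎

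### 4.3. The comparison theorem

**Theorem 4.3.1.** *Let $G\in\mathrm H_\square(S)$ be pointed and connected, with $\pi_1G$ abelian. Then the counit $L\lambda_\sharp\lambda^*G\to G$ is an equivalence.*

By adjunction, this is Theorem 1.2.2.

*Proof.* Put $\Lambda=\lambda_\sharp\lambda^*$, and work with strict Nisnevich sheaves. The functor $\Lambda$ commutes with homotopy sheaves, since $X$ and $\underline X$ have the same small site.

Let $G^0\subset G$ be the component of the base point in this topology. The inclusion $G^0\to G$ becomes an equivalence in $\mathcal X$. Also $\Lambda G^0=\Lambda G$, because schemes with trivial log structure have no nontrivial dividing covers. So it suffices to show that both maps in
$$\Lambda G^0\longrightarrow G^1:=G^0\times_{B\pi_1G}B\Lambda\pi_1G\longrightarrow G^0$$
are motivic equivalences. All three sheaves are connected.

The second map has fiber $Q_1$. It is a motivic equivalence by Corollary 4.2.4 and Lemma 2.1.1(3).

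Let $N$ be the fiber of the first map. The injectivity in Proposition 3.3.5 shows that $N$ is connected, with $\pi_kN=Q_{k+1}$ for $k\ge1$. For such $k$, the map of connective covers
$$\tau_{\ge k+1}N\to\tau_{\ge k}N$$
has connected target and fiber $K(Q_{k+1},k-1)$. It is a motivic equivalence by the same two results.

Hence $LN\simeq L\tau_{\ge k}N$ for all $k\ge1$. By Proposition 2.2.1, $(LN)(X)$ is $(k-\dim X)$-connective for every $k$, so $LN\simeq*$. A last application of Lemma 2.1.1(3) completes the proof. ∎

**Corollary 4.3.2.**

1. *The functor $\lambda^*$ identifies the connected group objects of $\mathrm H_\square(S)$ with a reflective subcategory of the connected group objects of $\mathrm{Shv}_{Nis}(\mathrm{Sm}/S)$.*
2. (Chen [Ch]) *The functor $\lambda^*$ is fully faithful on $\mathrm{log}\mathcal{SH}^{\mathrm{eff}}(S)$.*

*Proof.* By Lemma 2.1.1(2), the base point component of a local object is local. So $L$ preserves connectedness. The functor $L\lambda_\sharp$ also preserves finite products. Thus the adjunction passes to connected group objects, where its counit is an equivalence. This proves (1).

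For (2), let $E$ and $E'$ be local spectra. Apply the theorem to the base point component of $\Omega^\infty\Sigma^{n+1}E$. Its counit is then an equivalence in $\mathcal E$, so
$$\mathrm{Map}(\tau_{\ge-n}E,E')\simeq\mathrm{Map}(\lambda^*\tau_{\ge-n}E,\lambda^*E').$$
Pass to the limit over $n$. ∎

**Example 4.3.3.** Over a field, $\mathbb G_m$ and $\mathbb G$ represent $X\mapsto\mathcal O^\times(\underline X)$ and $X\mapsto\mathcal O^\times(X-\partial X)$. Both sheaves are local. The inclusion $\mathbb G_m\to\mathbb G$ is not an isomorphism, but it becomes one after applying $\lambda^*$. So $\lambda^*$ is not even conservative on all local objects.

**Example 4.3.4.** Over a field, let $Y\to X=\mathbb A_{\mathbb N}\times\mathbb A^1$ be the admissible blow-up of the origin. The associated sheaves are subobjects of the local sheaf $\mathcal O^2$, so they are local. They are distinct, because $X$ has no nontrivial dividing covers and the blow-up has no local section at the origin. Thus $Y\to X$ is not an equivalence in $\mathrm H_\square$, although it is one in $\mathrm{log}\mathcal H$.

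## 5. $K$-theory and the infinite Grassmannian

In this section, $S$ is any quasi-compact and quasi-separated scheme. We regard sheaves on $\mathrm{Sm}/S$ as sheaves on $\mathcal C$ through $\lambda_\sharp$.

### 5.1. From Grassmannians to the plus construction

The points $0$ and $\infty$ of $\mathbb P^1$ factor through $(\mathbb P^1,1)\cong\square$. So a map out of $F\times\mathbb P^1$ gives a homotopy in $\mathrm H_\square(S)$ between its restrictions to these two points.

Let $\mathrm{Gr}_n$ be the ind-scheme of rank $n$ locally free quotients of $\mathcal O^N$, for $N\to\infty$, and let $\mathrm{Gr}=\operatorname{colim}_n\mathrm{Gr}_n$.

**Proposition 5.1.1.** *The canonical map $\mathbb Z\times\mathrm{Gr}\to\lambda_\sharp\Omega^\infty K$ is a motivic equivalence.*

*Proof.* We first treat the effective epimorphism $\mathrm{Gr}_n\to B\mathrm{GL}_n$. Its Čech nerve has terms $\operatorname{colim}_NC_{k,N}$. Here $C_{k,N}$ classifies a rank $n$ bundle $\mathcal V$ with surjections $\varphi_0,\dots,\varphi_k\colon\mathcal O^N\to\mathcal V$. The surjections
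$$(t_0\varphi_i,\ t_1\varphi_0)\colon\mathcal O^{2N}\to\mathcal V\boxtimes\mathcal O(1)$$
define a map $C_{k,N}\times\mathbb P^1\to C_{k,2N}$ that preserves the diagonals. At $[1:0]$ it is the transition map. At $[0:1]$ it lands in the diagonal $C_{0,2N}$.

After applying $L$, the transition map from the arrow $C_{0,N}\to C_{k,N}$ to the arrow $C_{0,2N}\to C_{k,2N}$ thus factors through an identity arrow. The colimit of these arrows is therefore an equivalence. So the localized Čech nerve is constant, and $L\mathrm{Gr}_n\simeq LB\mathrm{GL}_n$. Taking the colimit over $n$ gives $L\mathrm{Gr}\simeq LB$, where $B(X)=B\mathrm{GL}(\mathcal O(\underline X))$.

Next, $B(X)\to(LB)(X)$ kills each elementary matrix $e_{ij}(a)$ in $\pi_1$. To see this, take $\mathcal O^n$ on $\underline X\times\mathbb P^1$ and replace the $i$th summand by $\mathcal O(1)$. The automorphism $e_{ij}(at_0)$ of this bundle gives a free homotopy from the loop $e_{ij}(a)$ to the constant loop.

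Let $B\to B^+$ be the sectionwise plus construction. Its cobase change $LB\to LB\sqcup_BB^+$, formed in presheaves, is sectionwise acyclic. By the previous paragraph it is an isomorphism on fundamental groups, so it is an equivalence. Applying $L$ to the pushout square gives $LB\simeq LB^+$.

Finally, $\mathbb Z\times B^+\to\lambda_\sharp\Omega^\infty K$ is a Zariski-local equivalence. ∎

### 5.2. Representability

We use the following result of Park.

> There is an object $\mathcal K\in\mathrm{log}\mathcal{SH}^{\mathrm{eff}}(S)$ whose restriction to $\mathrm{Sm}/S$ is $K$.

For separated noetherian $S$ of finite dimension, this is [P1, Theorems A and C]. In general it follows from [P2, Theorem 1.1] and the representability of $K$ by a motivic spectrum [AI].

**Theorem 5.2.1.** *Let $\mathcal K_S$ be the localization of $\lambda_\sharp K$ in $\mathrm{log}\mathcal{SH}^{\mathrm{eff}}(S)$. Then $K\simeq\lambda^*\mathcal K_S$. The map*
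$$L(\mathbb Z\times\mathrm{Gr})\to\Omega^\infty\mathcal K_S$$
*is an inclusion of path components on every object of $\mathcal C$, and an equivalence on $\mathrm{Sm}/S$. Consequently, Theorem 1.2.1 holds.*

*Proof.* Suppose first that $S$ is noetherian of finite dimension. By Corollary 4.3.2(2), $\mathcal K_S$ is Park's object $\mathcal K$, so $\lambda^*\mathcal K_S\simeq K$.

Let $G^\circ$ be the base point component of $\Omega^\infty\mathcal K_S$ in $\mathcal X$. It is local by Lemma 2.1.1(2), and its fundamental sheaf is abelian. The classes of the trivial bundles give a subobject $\mathbb Z\times G^\circ\subset\Omega^\infty\mathcal K_S$, which is local for the same reason. Since $K_0$ of a local ring is $\mathbb Z$, this subobject restricts to all of $\Omega^\infty K$ on $\mathrm{Sm}/S$. Proposition 5.1.1 and Theorem 4.3.1 now give
$$L(\mathbb Z\times\mathrm{Gr})\simeq L(\mathbb Z\times\lambda_\sharp\lambda^*G^\circ)\simeq\mathbb Z\times G^\circ.$$

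In general, write $S=\lim S_\alpha$, with $S_\alpha$ of finite type over $\mathbb Z$ and affine transition maps [TT, Appendix C]. Pairs, their morphisms, Nisnevich squares and dividing covers descend to some $S_\alpha$ [BPØ, §3.1]. So for a compatible family of local objects $F_\alpha$, the presheaf $X\mapsto\operatorname{colim}F_\alpha(X_\alpha)$ is local. This presheaf is the colimit of the left Kan extensions of the $F_\alpha$ along base change, and these extensions preserve motivic equivalences. The same holds for spectra.

Both $\mathrm{Gr}$ and $K$ commute with such limits of schemes. Hence so do their localizations, and the assertions pass from the $S_\alpha$ to $S$.

This proves the first formula of Theorem 1.2.1. For the second, the condition $p>q$ allows us to replace $L(\mathbb Z\times\mathrm{Gr})$ by $\Omega^\infty\mathcal K_S$. We have $S^1\wedge\mathbb G\simeq\mathbb P^1$ [BPØ, §2.4]. The projective bundle formula for $K$ then gives
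$$\mathrm{map}(\Sigma^\infty(\mathbb G^{\wedge q}\wedge X_+),\mathcal K_S)\simeq\Sigma^qK(X).$$
Taking $\pi_{p-q}$ yields $K_{p-2q}(X)$. ∎

**Corollary 5.2.2.** *Let $S$ be noetherian of finite dimension, with $S_{\mathrm{red}}$ regular. Then*
$$\mathbb Z\times\mathrm{Gr}\simeq\Omega^\infty\mathcal K_S$$
*in both $\mathrm H_\square(S)$ and $\mathrm{log}\mathcal H(S)$. If $S$ is regular, this object is the sheaf $X\mapsto\Omega^\infty K(X-\partial X)$.*

*Proof.* Apply Lemma 3.3.2(1) with $H=\Omega^\infty\mathcal K_S$. The stalks of $\pi_0\mathcal K_S$ are $\bigoplus_IK_{-|I|}(D_I)$.

Negative $K$-groups of rings are nil-invariant and vanish for regular rings, so these stalks are $\mathbb Z$. Thus $\mathbb Z\times G^\circ=\Omega^\infty\mathcal K_S$. This object lies in $\mathrm{log}\mathcal H(S)$ by [BPØ, Corollary 3.4.3].

If $S$ is regular, then $X\mapsto K(X-\partial X)$ is a local spectrum extending $K$. It agrees with $\mathcal K_S$ by Corollary 4.3.2(2). ∎

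**Remark 5.2.3.** For any $S$, Proposition 5.1.1 also holds in $\mathrm{log}\mathcal H(S)$, and $\Omega^\infty\mathcal K_S$ lies in that category. So for $X\in\mathrm{Sm}/S$, the space $\Omega^\infty K(X)$ is a natural retract of $\mathrm{Map}_{\mathrm{log}\mathcal H(S)}(X,\mathbb Z\times\mathrm{Gr})$. Equality would follow if $G^\circ$ inverted admissible blow-ups along smooth centers. By the stalk computation above, this is a question about the Nisnevich sheaves of negative $K$-groups.
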